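\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathcal{G}_{q}(k,n)}
\newcommand{\Cvs}{\mathcal{C}}
\newcommand{\Uvs}{\mathcal{U}}
\newcommand{\Vvs}{\mathcal{V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Cyclic Orbit Codes: A Short Proof of a Corrected Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cyclic orbit code is the orbit of a subspace of $\F_q^n$ under a cyclic
subgroup of $\GL_n(\F_q)$. The classification theorem of Trautmann,
Manganiello, Braun and Rosenthal states that two such subgroups are conjugate
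if and only if they have the same type. We show that the ``if'' part is false.
The equivalence holds for all $n$ and $q$ once the orders of the eigenvalues
are replaced by the multiplicative relations among them. We give a short proof
of this, which includes the ``only if'' part of the original theorem. We then
determine exactly the types, and the pairs $(n,q)$, for which the original
statement is true.
\end{abstract}

\section{Introduction and related work}

\IEEEPARstart{R}{andom} network coding, in the model of K\"otter and
Kschischang \cite{ko08}, uses subspaces of $\F_q^n$ as codewords. Codes that
form a single orbit of a subgroup of $\GL_n=\GL_n(\F_q)$ were introduced in
\cite{tr10} under the name \emph{orbit codes}. Conjugate subgroups produce the
same codes up to linear isometry. A classification of \emph{cyclic} orbit
codes therefore starts from the conjugacy classes of cyclic subgroups.

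Trautmann, Manganiello, Braun and Rosenthal \cite{tmbr} attach a \emph{type}
to a cyclic group. It lists, for each irreducible factor of the characteristic
polynomial of a generator, the order of that factor and the exponents with
which it occurs in the elementary divisors. Their main classification result
\cite[Theorem~26]{tmbr}, an earlier form of which is \cite[Theorem~10]{ma11},
is the following assertion.
\begin{quote}
(T) Two cyclic subgroups of $\GL_n$ are conjugate precisely when their types
agree.
\end{quote}

Assertion (T) cannot be proved as stated, because it already fails in
$\GL_2(\F_7)$ (Example~\ref{ex:counter}). In this paper we prove the
following instead.
\begin{itemize}
\item Conjugacy is equivalent to equality of a refined type
(Theorem~\ref{thm:main}). This contains the true half of (T) in full
generality (Corollary~\ref{co:type}).
\item The other half of (T) holds for a given type exactly when two explicit
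conditions are met (Theorem~\ref{thm:types}).
\item (T) holds throughout $\GL_n(\F_q)$ exactly when $n=1$, or $n=2$ and
$q\le5$, or $n\le5$ and $q=3$, or $n\le8$ and $q=2$ (Theorem~\ref{thm:nq}).
\end{itemize}

The main step in \cite{ma11,tmbr} is to show that the type does not depend on
the generator. There it is carried out for one elementary divisor, by writing
down a Jordan form and reaching a contradiction from the rational canonical
forms of iterated powers. The general case is left to a remark. We replace
this step by the fact that $x-\lambda$ divides $x^u-\lambda^u$, which treats
all matrices at once. No result of \cite{ma11,tmbr} is assumed.

Several ingredients are known. The reduction from subgroups to powers of a
generator is \cite[Theorem~7]{ma11}. The statement of Lemma~\ref{lem:power} is
an instance of the classical description of the Jordan form of a function of a
matrix, see \cite[Section~6.2]{hj91} for the complex case. The action of units
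on irreducible polynomials is the multiplier action from the theory of cyclic
codes \cite[Chapter~4]{hp03}. Kumar and Venkataraman \cite{kv24} count the
conjugacy classes of completely reducible cyclic subgroups of $\GL_2(\F_q)$,
so we claim no novelty for the structure of that case. We are not aware of an
earlier correction of (T), or of Theorems~\ref{thm:types} and~\ref{thm:nq}.
The finer problem of deciding when two orbits of one Singer group are isometric
is studied in \cite{gl21} and is not considered here.

Section~\ref{sec:background} fixes the notation.
Section~\ref{sec:classification} contains the counterexample and the corrected
classification, and Section~\ref{sec:valid} determines when (T) holds. In
Section~\ref{sec:cardinality} we record the parameters of the codes for an
arbitrary generator, and in Section~\ref{sec:conclusions} we conclude.

\section{Background}\label{sec:background}

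Let $\Gr$ be the set of $k$-dimensional subspaces of $\F_q^n$, with the metric
$d(\Uvs,\Vvs)=2k-2\dim(\Uvs\cap\Vvs)$. The group $\GL_n$ acts on it from the
right by isometries. The cyclic orbit code defined by $\Uvs\in\Gr$ and
$A\in\GL_n$ is $\Uvs\langle A\rangle=\{\Uvs A^i\mid i\in\Z\}$.

Throughout, $K$ is an algebraic closure of $\F_q$ and $M:=|\GL_n|$. Every
$A\in\GL_n$ satisfies $A^M=I$, so its eigenvalues lie in
\[
W:=\{\lambda\in K\mid\lambda^M=1\}.
\]
For $\lambda\in W$ let $e_A(\lambda)$ be the partition formed by the sizes of
the Jordan blocks of $A$ for $\lambda$. It is empty if $\lambda$ is not an
eigenvalue. We use four textbook facts, see \cite{he75,li86}.
\begin{enumerate}
\item[(F1)] The numbers $\dim_K\ker(A-\lambda I)^j$, $j\ge1$, determine
$e_A(\lambda)$.
\item[(F2)] If $f$ is the minimal polynomial of $\lambda$ over $\F_q$, then
the parts of $e_A(\lambda)$ are the exponents of $f$ in the elementary
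divisors of $A$. We also write $e_A(f)$ for this partition. Matrices $A,B$ are
conjugate in $\GL_n$ if and only if $e_A=e_B$.
\item[(F3)] The order $o=\ord(f)$ of this polynomial is the multiplicative
order of $\lambda$. The roots of $f$ are the elements $\lambda^{q^i}$, and
$\deg f$ is the order of $q$ modulo $o$.
\item[(F4)] If $N$ divides $M$, then the reduction of unit groups
$\Z_M^*\to\Z_N^*$ is surjective.
\end{enumerate}

\begin{defi}[\cite{tmbr}]
The \emph{type} of $A\in\GL_n$ is the multiset of pairs $(e_A(f),\ord(f))$,
where $f$ runs over the distinct monic irreducible factors of the
characteristic polynomial of $A$. We call these polynomials the \emph{factors}
of $A$.
\end{defi}

\section{Classification of Cyclic Orbit Codes}\label{sec:classification}

\subsection{A counterexample}

\begin{ex}\label{ex:counter}
Over $\F_7$ let
\[
A=\diag(3,2),\qquad B=\diag(3,4).
\]
The element $3$ has order $6$, and both $2$ and $4$ have order $3$. Hence $A$
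and $B$ have the same type. The vector $(1,1)A^i$ is a multiple of $(1,3^i)$,
so $\langle A\rangle$ has an orbit of size $6$ on $\mathcal G_7(1,2)$. On the
other hand $B^2=2I$, so all orbits of $\langle B\rangle$ have size at most
$2$. The two groups are not conjugate, and their codes do not even have the
same cardinalities.
\end{ex}

The arguments in \cite{ma11,tmbr} ask for one exponent $u$ that satisfies a
congruence for each factor. The moduli need not be coprime, and the system can
be inconsistent. In the example it reads $u\equiv1\pmod 6$ and
$u\equiv2\pmod 3$. What the type misses is that the eigenvalues of $A$ satisfy
$\lambda_1^2=\lambda_2$, while those of $B$ do not.

\subsection{Conjugacy classes of cyclic subgroups}

\begin{defi}
Matrices $A,B\in\GL_n$ have the same \emph{refined type} if their distinct
eigenvalues in $K$ can be listed as $\lambda_1,\dots,\lambda_m$ and
$\mu_1,\dots,\mu_m$ in such a way that $e_A(\lambda_i)=e_B(\mu_i)$ for all $i$
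and
\begin{equation}\label{eq:rel}
\prod_i\lambda_i^{a_i}=1\iff\prod_i\mu_i^{a_i}=1
\qquad\text{for all }a\in\Z^m.
\end{equation}
\end{defi}

\begin{lem}\label{lem:power}
Let $A\in\GL_n$, $\lambda\in W$ and let $u\ge1$ be coprime to $M$. Then
$e_{A^u}(\lambda^u)=e_A(\lambda)$.
\end{lem}

\begin{proof}
Choose $v\ge1$ with $uv\equiv1\pmod M$. In the list $x-\lambda$,
$x^u-\lambda^u$, $x^{uv}-\lambda^{uv}$ each polynomial divides the next. Since
$A^{uv}=A$ and $\lambda^{uv}=\lambda$, we get for every $j$
\[
\ker(A-\lambda I)^j\subseteq\ker(A^u-\lambda^uI)^j
\subseteq\ker(A-\lambda I)^j .
\]
The claim follows from (F1).
\end{proof}

\begin{thm}\label{thm:main}
For $A,B\in\GL_n$ the following are equivalent.
\begin{enumerate}
\item The groups $\langle A\rangle$ and $\langle B\rangle$ are conjugate.
\item There is a $u$ coprime to $M$ with $e_B(\lambda^u)=e_A(\lambda)$ for all
$\lambda\in W$.
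\item $A$ and $B$ have the same refined type.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $\lambda\mapsto\lambda^u$ is an automorphism of $W$ whenever $u$ is
coprime to $M$.

\smallskip\noindent\fbox{$1\Leftrightarrow2$}
The groups are conjugate if and only if $B$ is conjugate to a generator of
$\langle A\rangle$. By (F4) the generators are the powers $A^u$ with $u$
coprime to $M$. By (F2) and Lemma~\ref{lem:power}, $B$ is conjugate to $A^u$
if and only if $e_B(\lambda^u)=e_A(\lambda)$ for all $\lambda\in W$.

\smallskip\noindent\fbox{$2\Rightarrow3$}
Take $\mu_i=\lambda_i^u$. An automorphism preserves relations.

\smallskip\noindent\fbox{$3\Rightarrow2$}
By \eqref{eq:rel}, $\lambda_i\mapsto\mu_i$ extends to an isomorphism
$\langle\lambda_1,\dots,\lambda_m\rangle\to\langle\mu_1,\dots,\mu_m\rangle$.
These are subgroups of the same order in the cyclic group $W$, so they
coincide. An automorphism of a cyclic group is a power map, and by (F4) its
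exponent $u$ can be chosen coprime to $M$. Thus $\mu_i=\lambda_i^u$ for all
$i$. This gives 2) for the eigenvalues of $A$, and for all other
$\lambda\in W$ both partitions are empty.
\end{proof}

\begin{co}\label{co:type}
If $\langle A\rangle$ and $\langle B\rangle$ are conjugate, then $A$ and $B$
have the same type. In particular, the type of a cyclic group is well defined.
\end{co}

\begin{proof}
The bijection $\lambda\mapsto\lambda^u$ between the eigenvalues preserves
partitions and orders. By (F3), the number of roots of a factor depends only
on its order.
\end{proof}

If $L^{-1}\langle A\rangle L=\langle B\rangle$, then
$(\Uvs\langle A\rangle)L=(\Uvs L)\langle B\rangle$. Hence one generator of
each refined type suffices to produce all cyclic orbit codes up to linear
isometry.

\section{When the Type is Sufficient}\label{sec:valid}

This section is not needed for Theorem~\ref{thm:main}. It shows how much of
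(T) can be kept without changing the definition of the type.

\subsection{Types with a single conjugacy class}

For $o$ coprime to $q$ let $P_o$ be the set of monic irreducible polynomials
of order $o$, and put
\[
\Gamma_o:=\Z_o^*/\langle q\rangle,\qquad r(o):=|\Gamma_o|.
\]
Raising roots to the $u$-th power defines an action of $\Z_o^*$ on $P_o$. By
(F3) it induces a simply transitive action of $\Gamma_o$, so $|P_o|=r(o)$.

Given $A\in\GL_n$, let $E$ be the set of all $o$ such that $e_A$ is not
constant on $P_o$. Here the empty partition counts as a value. Each $o\in E$
is the order of a factor of $A$. Hence $N:=\mathrm{lcm}(E)$ divides $M$, where
$N=1$ if $E$ is empty.

\begin{thm}\label{thm:types}
All cyclic subgroups of $\GL_n$ with the type of $A$ are conjugate if and only
if
\begin{enumerate}
\item[(a)] for each $o\in E$, the function $e_A$ is constant on $P_o$ with one
polynomial removed, and
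\item[(b)] the natural map $\Z_N^*\to\prod_{o\in E}\Gamma_o$ is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X_o$ be the set of rearrangements of the function $e_A$ on $P_o$. The
members of $P_o$ have equal degree, so the functions $e_B$ of the matrices
$B\in\GL_n$ with the type of $A$ correspond bijectively to the elements of
$X:=\prod_{o\in E}X_o$. The group $\prod_{o\in E}\Gamma_o$ acts on $X$. Let
$H$ be the image of the map in (b). By Theorem~\ref{thm:main} and (F4), the
conjugacy classes in question are the orbits of $H$ on $X$.

\smallskip\noindent\fbox{$\Rightarrow$}
A non-constant function on $r$ points takes some value $c$ times, where
$0<c<r$. It therefore has at least $\binom rc\ge r$ rearrangements. Equality
throughout forces $c\in\{1,r-1\}$ and a single value on the other points.
If $H$ is transitive, then
\[
\prod_{o\in E}r(o)\le|X|\le|H|\le\prod_{o\in E}r(o).
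\]
Equality on the left gives (a), and equality on the right gives (b).

\smallskip\noindent\fbox{$\Leftarrow$}
By (a), an element of $X_o$ is determined by the position of the exceptional
value, so $\Gamma_o$ is transitive on $X_o$. By (b), $H$ is transitive on $X$.
\end{proof}

Condition (a) holds at $o$ if $r(o)=2$ or if $A$ has only one factor of order
$o$. By the Chinese remainder theorem, (b) holds if the elements of $E$ are
pairwise coprime. Thus (T) is correct for generators whose factors have
pairwise coprime orders, and in particular for irreducible cyclic groups.

\begin{lem}\label{lem:two}
If $E=\{o,o'\}$ with $o\ne o'$, then (b) is equivalent to $r(\gcd(o,o'))=1$.
\end{lem}

\begin{proof}
Let $g=\gcd(o,o')$. A unit modulo $o$ and a unit modulo $o'$ come from one
unit modulo $N$ exactly when they agree modulo $g$. Representatives may be
multiplied by powers of $q$, so the image in (b) consists of the pairs in
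$\Gamma_o\times\Gamma_{o'}$ whose entries agree in $\Gamma_g$. Both groups map
onto $\Gamma_g$. Hence all pairs occur if and only if $\Gamma_g$ is trivial.
\end{proof}

\subsection{Dimensions and fields}

\begin{thm}\label{thm:nq}
Assertion (T) holds in $\GL_n(\F_q)$ if and only if $n<n_0(q)$, where $n_0(q)$
is given in Table~\ref{tab}.
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$q$ & $n_0(q)$ & orders & degrees & $r(\gcd)$ & fails\\\hline
$2$ & $9$ & $7,\ 21$ & $3,\ 6$ & $2$ & (b)\\
$3$ & $6$ & $13,\ 13$ & $3,\ 3$ & $4$ & (a)\\
$4$ & $3$ & $3,\ 15$ & $1,\ 2$ & $2$ & (b)\\
$5$ & $3$ & $4,\ 8$ & $1,\ 2$ & $2$ & (b)\\
$7$ & $2$ & $3,\ 6$ & $1,\ 1$ & $2$ & (b)\\
$\ge8$ & $2$ & $q-1,\ q-1$ & $1,\ 1$ & $\varphi(q-1)\ge4$ & (a)\\\hline
\end{tabular}
\medskip
\caption{Counterexamples to (T) of least dimension.}
\label{tab}
\end{table}

\begin{proof}
\fbox{$\Rightarrow$}
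Take two distinct irreducible polynomials with the orders in the table, and
let $A$ be the direct sum of their companion matrices. Its size is $n_0(q)$.
If the orders are equal, then $e_A$ is non-empty on exactly two of at least
four polynomials, so (a) fails. If they differ, then both lie in $E$, and (b)
fails by Lemma~\ref{lem:two}. Appending an identity block changes $e_A$ only
on $P_1=\{x-1\}$, which affects neither condition. So (T) fails for all
$n\ge n_0(q)$.

\smallskip\noindent\fbox{$\Leftarrow$}
Let $n<n_0(q)$ and $A\in\GL_n$. Call a factor of order $o$ \emph{movable} if
$r(o)>1$. Only orders of movable factors can lie in $E$, so (a) and (b) hold
if there is at most one such factor. This covers $n=1$, and hence $q\ge7$.
Suppose now that there are at least two.
\begin{itemize}
\item $q\in\{4,5\}$, $n\le2$. Both factors are linear and have order $q-1$,
and $r(q-1)=2$.
\item $q=3$, $n\le5$. The movable polynomials of degree at most $3$ have order
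$8$ (degree $2$, $r=2$) or order $13$ or $26$ (degree $3$). So there are
exactly two movable factors, with orders $(8,8)$, $(8,13)$ or $(8,26)$.
\item $q=2$, $n\le8$. The movable polynomials of degree at most $5$ have order
$7$ (degree $3$, $r=2$), $15$ (degree $4$, $r=2$) or $31$ (degree $5$). So
there are exactly two movable factors, with orders $(7,7)$, $(15,15)$,
$(7,15)$ or $(7,31)$.
\end{itemize}
In every case the two orders are either equal with $r=2$, or distinct with
greatest common divisor at most $2$. Conditions (a) and (b) hold, in the
second situation by Lemma~\ref{lem:two}. Theorem~\ref{thm:types} and
Corollary~\ref{co:type} now give (T).
\end{proof}

\section{Cardinality and Minimum Distance of Cyclic Orbit Codes}
\label{sec:cardinality}

Since one generator per type is not enough, it is useful to have the
parameters of a code for an arbitrary generator. In \cite[Section~V]{tmbr}
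they are obtained from multisets of differences, with separate statements for
four kinds of generators. The method goes back to Kohnert and Kurz \cite{kk08}
and was refined in \cite{gmt15}. We only observe that it needs no field
structure, so that one statement covers all cases.

Let $A\in\GL_n$ and $\Uvs\in\Gr$. In every orbit $O$ of $\langle A\rangle$ on
$\F_q^n\setminus\{0\}$ fix a vector $z_O$, and write each $v\in O$ as
$z_OA^{b(v)}$ with $b(v)\in\Z_{|O|}$. For $h\in\Z$ let $m(h)$ be the number of
ordered pairs $(v,w)$ of non-zero vectors of $\Uvs$, possibly equal, that lie
in a common orbit $O$ and satisfy
\[
b(w)-b(v)\equiv h\pmod{|O|}.
\]

\begin{prop}
The code $\Cvs=\Uvs\langle A\rangle$ has cardinality
$s=\min\{h\ge1\mid m(h)=q^k-1\}$. If $s>1$, its minimum distance is
\[
d(\Cvs)=2k-2\log_q\Bigl(1+\max_{0<h<s}m(h)\Bigr).
\]
\end{prop}

\begin{proof}
A pair is counted exactly when $w=vA^h$. Hence $1+m(h)=|\Uvs\cap\Uvs A^h|$,
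and $s$ is the least positive $h$ with $\Uvs A^h=\Uvs$. The formula for the
distance follows from $d(\Uvs A^i,\Uvs A^j)=d(\Uvs,\Uvs A^{j-i})$.
\end{proof}

For a primitive companion matrix there is one orbit and $b$ is a discrete
logarithm. This case gives \cite[Theorem~34]{tmbr}.

\section{Conclusions}\label{sec:conclusions}

The conjugacy class of a cyclic subgroup of $\GL_n$ is determined by the
Jordan partitions of a generator together with the multiplicative relations
among its eigenvalues. The type of \cite{ma11,tmbr} retains only the relations
that involve a single eigenvalue. It is always an invariant, and it is a
complete one exactly in the cases of Theorem~\ref{thm:types}, which include
the irreducible groups. For reducible groups, a search for good codes that
tries one generator per type can miss codes, and it should run over refined
types instead.

\end{document}
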